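\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\P{\mathbf {P}}
\def\E{\mathbf {E}}
\def\Bin{\mathrm{Bin}}
\def\Var{\mathrm{Var}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Bold play and majorities in simultaneous bets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cs\'oka conjectured that among the convex combinations $S$ of iid Bernoulli$(p)$
random variables, an average maximizes $\P(S\geq t)$ whenever $p\leq t$.
We prove this for all $p\leq t$ if $t\leq \frac1{500}$ or $\frac12<t\leq\frac{31}{61}$,
and we determine the optimal average. For $k=\lfloor \frac1t\rfloor\geq2$ we extend the
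range in which bold play is known to be optimal from $p<\frac1{2k+1}$ to
$p\leq\frac3{4k+4}$.
\end{abstract}

\maketitle

A gambler divides a unit fortune into stakes $\gamma=(c_1,c_2,\ldots)$, with
$c_1\geq c_2\geq\cdots\geq0$, and places them on independent bets
$\beta_1,\beta_2,\ldots$. Each bet equals $1$ with probability $p$ and $0$ with
probability $q=1-p$. The gambler wants $S_\gamma=\sum c_i\beta_i$ to reach a
threshold $t$. The value of this problem is
\[
\pi(p,t)=\sup_\gamma \P(S_\gamma\geq t),\qquad 0<p\leq t<1 .
\]

\begin{conjecture}[Cs\'oka, \cite{C}]\label{conj}
For all $p\leq t$ the value $\pi(p,t)$ is attained by placing equal stakes on
finitely many bets.
\end{conjecture}

Throughout, $k=\lfloor\frac1t\rfloor$. \emph{Bold play} places equal stakes on $k$
bets, and it succeeds with probability $1-q^k$. Fokkink, Meester and
Pelekis~\cite{FMP} proved that bold play is optimal if $p\leq\frac12\leq t$, if
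$p\leq\frac j{j+1}<t$ for an integer $j$, and if $p<\frac1{2k+1}$. They also settled
some boundary points. For small $t$ this covers about half of the interval
$0<p\leq t$. In the triangle $\frac12<p\leq t\leq\frac23$ they showed that bold play
is not optimal, and they found the optimum at the corner $p=t=\frac23$.
Our results are as follows.

\begin{theorem}\label{main}
Let $0<p\leq t<1$.
\begin{enumerate}
\item Bold play is optimal if $t\leq\frac1{500}$, or if $k\geq2$ and
$p\leq\frac3{4k+4}$, or if $t=\frac1k$.
\item Let $p\geq\frac12$ and $\frac{m+1}{2m+1}<t\leq\frac m{2m-1}$ for an integer
$m\geq2$. Equal stakes on $2m-1$ bets are optimal if $m\geq31$, or if
$p\leq\frac{2m+3}{4m+4}$, or if $2p\leq(2m+1)t-m$.
\end{enumerate}
\end{theorem}

So conjecture~\ref{conj} holds for \emph{every} $p\leq t$ if $t$ lies in
$(0,\frac1{500}]$ or in $[\frac12,\frac{31}{61}]$, and also if $t=\frac1k$ or
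$t=\frac m{2m-1}$. The two intervals are those in which the optimal number of bets
tends to infinity. We do not prove the full conjecture.

After a review of related work, we establish two properties of $\pi(p,t)$ and two
general tail bounds. We then treat favorable odds, unfavorable odds and low
thresholds, in that order. The last section lists the cases that remain.

\section{Related problems and results}

The same optimization problem arises in distributed storage~\cite{LDH}. Several
neighboring problems were solved in 2026. Feige's conjecture was proved
in~\cite{Fu,NW}, and Samuels' conjecture by Ling~\cite{L}. Han and Nie~\cite{HN}
refined Ling's inequality by taking the conditional mean below the threshold into
account. Lemma~\ref{deficit} below is their argument, adapted to coins with a common
success probability, and it gives the case $t=\frac1k$ at once. That bound does not
see that the number of bold stakes is an integer, which is the difficulty at all
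other thresholds.

The Manickam--Mikl\'os--Singhi conjecture has been proved as well~\cite{FC,WL}.
Using a reduction of Milojevi\'c and Sudakov~\cite{MS}, Wen and Lv~\cite{WL} obtain
$\P(S_\gamma\geq p)\geq p$ for $p$ up to slightly more than $\frac14$. After
exchanging successes and failures, this result and proposition~\ref{stable} show that
bold play is optimal for $t\geq\frac34$. We shall therefore concentrate on
$t\leq\frac23$.

If $t>\frac1{k+1}$, then no $k+1$ disjoint sets of bets can all reach the threshold.
This links our problem to the Erd\H os matching conjecture. The range
$p<\frac1{2k+1}$ in~\cite{FMP} comes from a theorem of Frankl~\cite{F}. In the same
way, the theorem of Frankl and Kupavskii~\cite{FK} gives $p<\frac3{5k}$ for
sufficiently large $k$. The recent advances~\cite{CLZ,CSW} are aimed at large
matchings of sets of a given size, whereas here $k$ is fixed and the sets are
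arbitrarily large. A proof of the full matching conjecture was announced in~\cite{M},
but these later papers treat it as open, and we do not use it. Our
theorem~\ref{matching} is a direct result on product measures that holds for
arbitrary families and for every $k\geq2$.

\section{Properties of $\pi(p,t)$}

It is shown in~\cite{FMP} that $\pi(p,t)$ is the supremum over those $\gamma$ that
have finitely many non-zero stakes. From now on all $\gamma$ are finite. Whether this
supremum is attained was left open there.

\begin{proposition}\label{finite}
If $p<t$, then $\pi(p,t)$ is attained by a $\gamma$ whose non-zero stakes all exceed
$(t-p)/q$.
\end{proposition}
\begin{proof}
Suppose that $0<c_i\leq(t-p)/q$. Put $S'=S_\gamma-c_i\beta_i$ and
$A=\{t-c_i\leq S'<t\}$. Moving the stake $c_i$ to another bet $j$ changes the tail
probability by $d_j=\E[(\beta_j-p)1_A]$. Now
\[
\sum_{j\neq i}c_jd_j=\E\big[(S'-p(1-c_i))1_A\big]\geq(t-p-qc_i)\P(A)\geq0,
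\]
so $d_j\geq0$ for some $j\neq i$ with $c_j>0$. We repeat this until all non-zero
stakes exceed $(t-p)/q$. Their number is then bounded, so only finitely many tail
probabilities can occur.
\end{proof}

The next observation confirms the stability in $p$ that was expected in~\cite{FMP}.

\begin{proposition}\label{stable}
If bold play is optimal for $(p,t)$, then it is optimal for $(p',t)$ for all $p'<p$.
\end{proposition}
\begin{proof}
Let $h(q)$ be the probability of an increasing event that depends on finitely many
independent Bernoulli$(q)$ variables. Then $\log h(q)/\log q$ is non-increasing in
$q$, see~\cite[Theorem 2.38]{G}. Apply this to $\{S_\gamma<t\}$, which is increasing
in the variables $1-\beta_i$. The inequality $h(q)\geq q^k$ persists if $q$ goes up.
\end{proof}

In the remainder of this section the stakes need not add up to one. The first of our
two tail bounds follows Ling~\cite{L} and Han and Nie~\cite{HN}. We need it for
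thresholds below the mean as well, so we include the proof.

\begin{lemma}\label{deficit}
Let $S=\sum_{i\leq n}c_i\beta_i$ with $c_i>0$, and suppose that $F=\P(S<x)>0$. Put
$\delta=x-\E[S]$ and $\rho=\E[x-S\mid S<x]$. Then $F\geq q^{(1-\delta/\rho)/p}$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=0$, then $F=1$ and $\delta=\rho$. Let $n\geq1$. Since
\[
\sum c_i\,\mathrm{Cov}(\beta_i,S\mid S<x)=\Var(S\mid S<x)\geq0,
\]
one of these covariances is non-negative. For such an $i$ let $F',\delta',\rho'$
belong to $S'=S-c_i\beta_i$. Then $\rho'\geq\rho$ by the choice of $i$. Also
$\delta'=\delta+pc_i$ and $\rho'\geq\delta'$. We have $F=(1-p\kappa)F'$ with
$\kappa=\P(S'\geq x-c_i\mid S'<x)$, and
\[
\rho F=\E(x-S)_+\geq\E(x-S')_+-pc_iF'=(\rho'-pc_i)F'.
\]
Hence $\rho-\delta\geq\rho'-\delta'+p\kappa\rho$, and so
$1-\delta/\rho\geq1-\delta'/\rho'+p\kappa$. The induction hypothesis and
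$1-p\kappa\geq q^\kappa$ finish the proof.
\end{proof}

\begin{corollary}\label{cont}
We have $\pi(p,t)\leq1-q^{1/t}$. In particular, bold play is optimal if $t=\frac1k$.
\end{corollary}
\begin{proof}
For $x=t$ we have $\delta=t-p\geq0$ and $\rho\leq t$, so $1-\delta/\rho\leq p/t$.
\end{proof}

\begin{corollary}\label{minorant}
Let $D=\sum c_i(\beta_i-p)$ and $\mu=\E[D_+]>0$. Then for all real $x$
\[
\P(D<x)\geq q^{1/p}\min(1,1+x/\mu).
\]
\end{corollary}
\begin{proof}
For $x\geq0$ this is immediate. Let $-\mu<x<0$, and write $F=\P(D<x)$,
$F_0=q^{1/p}$ and $\phi=\E(x-D)_+\geq\mu+x$. Since $\rho=\phi/F$ and
$F_0\log(1/F_0)\leq1$, the lemma gives
$F\geq F_0^{1+|x|F/\phi}\geq F_0-|x|F/\phi$. Therefore
$F\geq F_0\phi/(\phi+|x|)\geq F_0(1+x/\mu)$.
\end{proof}

The second bound extends the classical expression of a binomial tail as a beta
integral to unequal stakes. Let
\[
\psi(s)=\log(q+pe^s)-ps,\qquad\text{so that}\qquad
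\psi''(s)=\frac{pq\,e^s}{(q+pe^s)^2}
\]
and $\psi(0)=\psi'(0)=0$.

\begin{lemma}\label{tilt}
Let $Z=\sum_{i\leq n}v_i(\beta_i-p)$ with $n\geq1$ and $0<v_i\leq1$, and let
$x>-p\sum v_i$. Put $\Psi(s)=\psi(s)+\sum\psi(v_is)$ and
\[
g(s)=e^{(x-p)s-\Psi(s)},\qquad I^+(x)=\int_0^\infty g(s)\,ds,\qquad
I^-(x)=\int_{-\infty}^0g(s)\,ds .
\]
Then $\P(Z\geq x)\leq\dfrac{I^-(x)}{I^+(x)}\,\P(Z<x)$.
\end{lemma}
\begin{proof}
We may assume that $x\leq q\sum v_i$, and then both integrals are finite. Under
$\P_s$ let the $i$-th bet succeed with probability
$p_i(s)=pe^{v_is}/(q+pe^{v_is})$. The function $H(s)=\P_s(Z\geq x)$ increases from
$0$ to $1$. Identify an outcome with its set $A$ of successes. By Russo's formula
\[
H'(s)=\sum_{(A,i)}v_i\,(1-p_i(s))\,\P_s(A),
\]
where the sum is over all $i\in A$ such that $Z(A)\geq x>Z(A\setminus\{i\})$.
Since $\P_s(A)=\P_0(A)\exp\big(sZ(A)-\sum\psi(v_js)\big)$, each term divided by
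$g(s)$ is a positive constant times
\[
e^{s(Z(A)-x)}\,\frac{q+pe^s}{q+pe^{v_is}} .
\]
This is at least $1$ for $s\geq0$ and at most $1$ for $s\leq0$. It follows that
$1-H(0)\geq H'(0)I^+(x)$ and $H(0)\leq H'(0)I^-(x)$.
\end{proof}

\section{Favorable odds}

In this section $\frac12\leq p\leq t$. We switch to the signs
$\epsilon_i=2\beta_i-1$, and we write $\theta=2p-1$ and $\tau=2t-1$. The gambler
succeeds if $\sum c_i\epsilon_i\geq\tau$. We shall show that the small stakes
behave no better than symmetric noise.

We say that a random variable $Y$ is \emph{$(h,\phi)$-balanced} if
\[
\P(Y\geq h+b)\leq\phi\,\P(Y<h-b)\qquad\text{for all real }b.
\]
This property persists if $h$ goes up, and $Y=0$ is $(h,1)$-balanced for every
$h>0$. If $Y$ is $(h,\phi)$-balanced and an independent $Y'$ is
$(h',\phi')$-balanced, then $Y+Y'$ is $(h+h',\phi\phi')$-balanced. To see this,
condition on $Y'$ to replace $Y-h$ by $h-Y$, and then do the same for $Y'$.

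\begin{lemma}\label{simmons}
Let $Y=\sum c_i\epsilon_i$, where the stakes have sum $V>0$ and are at most $y$.
Then $Y$ is $(\theta V+(1+\theta)y,\,1)$-balanced.
\end{lemma}
\begin{proof}
Let $v_i=c_i/y$, so that $Y=\theta V+2yZ$ with $Z$ as in lemma~\ref{tilt}. We need
to show that $\P(Z\geq p+b)+\P(Z\geq p-b)\leq1$ for $b\geq0$. We may assume that
$p+b\leq q\sum v_i$, and then $p-b>-p\sum v_i$. Since $p\geq q$ we have
$\psi''(s)\leq\psi''(-s)$ for $s\geq0$, and therefore $\Psi(s)\leq\Psi(-s)$. It
follows that $I^-(p-b)\leq I^+(p+b)$ and $I^-(p+b)\leq I^+(p-b)$. By
lemma~\ref{tilt}
\[
\P(Z\geq p+b)\,\P(Z\geq p-b)\leq\P(Z<p+b)\,\P(Z<p-b),
\]
which is equivalent to the required inequality.
\end{proof}

For a block of about $1/\theta$ bets, the term $\theta V$ can be dropped.

\begin{lemma}\label{block}
Let $Y=\sum_{i\leq n}c_i\epsilon_i$, where all stakes are less than $h$.
\begin{enumerate}
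\item If $(n+1)\theta\leq1$, then $Y$ is $(h,1)$-balanced.
\item If $\theta\leq\frac1{61}$ and $(n+1)\theta\leq1+5.1\,\theta$, then $Y$ is
$(h,p/q)$-balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\sim\Bin(n,p)$ and $K'\sim\Bin(n,q)$. We first show that $Y$ is
$(h,\phi)$-balanced if
\begin{equation}\label{bin}
\P(K\geq j)\leq\phi\,\P(K'\geq j-1)\qquad\text{for all }j.
\end{equation}
Let $u_j$ be the fraction of the sets of $j$ successes for which $Y\geq h+b$, and let
$u'_j$ be the fraction for which $Y>b-h$. Put $u_{-1}=0$. The $u_j$ are
non-decreasing and $u_n'\geq u_n$. Deleting a success lowers $Y$ by less than $2h$.
Deleting a random one therefore shows that $u'_{j-1}\geq u_j$. Hence
\begin{align*}
\P(Y\geq h+b)&=\sum_{j=0}^n(u_j-u_{j-1})\P(K\geq j)\\
&\leq\phi\sum_{j=0}^n(u_j-u_{j-1})\P(K'\geq j-1)\leq\phi\,\E[u'_{K'}],
\end{align*}
and $\E[u'_{K'}]=\P(-Y>b-h)$, as required.

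In case (1), lemma~\ref{simmons} shows that $2K-n$ is $(2,1)$-balanced. Taking
$b=2j-n-2$ gives~\eqref{bin} with $\phi=1$.

In case (2) we have $(n+1)\artanh\theta\leq1+5.11\,\theta$. Let
$\frac{n+1}2\leq j\leq n$ and $z=\frac{2j-n-1}{n+1}\geq0$. Then
\begin{align*}
\log\frac{\P(K=j)}{\P(K'=j-1)}&=2(n+1)z\artanh\theta-2\artanh z\\
&\leq10.22\,\theta z-\tfrac23z^3\leq\tfrac43(5.11\,\theta)^{3/2}\leq2\theta
\leq\log\tfrac pq .
\end{align*}
Summing gives~\eqref{bin} with $\phi=p/q$ for $j\geq\frac{n+1}2$. The difference
\[
\P(K\geq j)-\P(K'\geq j-1)=\P(K\geq j)+\P(K\geq n+2-j)-1
\]
is invariant under $j\mapsto n+2-j$, and $\P(K'\geq j-1)$ is non-increasing in $j$.
So~\eqref{bin} holds for the smaller $j$ too.
\end{proof}

We write $Y_j=\sum_{i\geq j}c_i\epsilon_i$. The next lemma pairs complementary
outcomes, as Fishburn et al.~\cite{Fish} do for intersecting families.

\begin{lemma}\label{pair}
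If $Y_{2m+1}$ is $(\tau,1)$-balanced, or if $Y_{2m}$ is $(\tau,p/q)$-balanced, then
$\P(S_\gamma\geq t)\leq\P(\Bin(2m-1,p)\geq m)$.
\end{lemma}
\begin{proof}
Condition on the first $2m$ signs in the first case and on the first $2m-1$ signs in
the second. Let $Y$ be the remaining sum. Pair each sign pattern with its negative.
Suppose that the two patterns have probabilities $w\geq w'$ and weighted sums $b$ and
$-b$. In the second case $w\geq(p/q)w'$. In both cases the pair contributes
\[
w\,\P(Y\geq\tau-b)+w'\,\P(Y\geq\tau+b)\leq w .
\]
In the second case the $w$ add up to $\P(\Bin(2m-1,p)\geq m)$. In the first case they
add up to $\P(\Bin(2m,p)>m)+\frac12\P(\Bin(2m,p)=m)$, which is the same number.
\end{proof}

\begin{theorem}\label{majority}
Let $m\geq2$, $\frac{m+1}{2m+1}<t\leq\frac m{2m-1}$ and $\frac12\leq p\leq t$. Then
$\pi(p,t)=\P(\Bin(2m-1,p)\geq m)$ in each of the following cases:
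\[
\text{\rm(a) } 2p\leq(2m+1)t-m,\qquad\text{\rm(b) } p\leq\tfrac{2m+3}{4m+4},
\qquad\text{\rm(c) } m\geq31.
\]
\end{theorem}
\begin{proof}
Equal stakes on $2m-1$ bets attain this value, so it suffices to verify a hypothesis
of lemma~\ref{pair}. Put $W=1/\tau$. Then $2m-1\leq W<2m+1$ and $W\theta\leq1$. Let
$y=c_{2m+1}$ and $V=\sum_{i>2m}c_i$. We may assume that $y>0$, since otherwise
$Y_{2m+1}=0$. Note that $V\geq y$ and $2my+V\leq1$.

(a) The condition says that $(2m+1)\tau\geq1+2\theta$. Hence
\[
\tau\geq2m\tau y+(\tau-\theta)y+\theta V\geq(1+\theta)y+\theta V,
\]
and lemma~\ref{simmons} applies to $Y_{2m+1}$.

(b) The condition says that $(2m+2)\theta\leq1$. Cut $Y_{2m+1}$ into blocks of
$2m+1$ consecutive bets. Apart from $y$, the first stake of a block is at most the
average of the $2m+1$ stakes that end with it. So the first stakes add up to at most
\[
y+\frac{V-y}{2m+1}\leq\frac1{2m+1}<\tau .
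\]
Applying lemma~\ref{block}(1) to every block shows that $Y_{2m+1}$ is
$(\tau,1)$-balanced.

(c) We apply lemma~\ref{block} to the $n$ bets that start at $j$, and
lemma~\ref{simmons} to $Y_{j+n}$. Since $\theta\leq\tau$ and
$W(1+\theta)\leq W+1$, this shows that $Y_j$ is $(\tau,\phi)$-balanced, with $\phi$
as in lemma~\ref{block}, provided that
\begin{equation}\label{budget}
\sum_{i<j+n}c_i>Wc_j+(W+1)c_{j+n}.
\end{equation}
Let $x=c_{2m}$ and $w=c_{2m+2}$. If $2m(x-y)\geq5w$, take $j=2m+1$ and $n=2m-2$.
Then lemma~\ref{block}(1) applies, and the left side of~\eqref{budget} is at least
\[
2mx+y+(2m-3)c_{j+n}\geq(2m+1)y+(2m+2)c_{j+n}.
\]
Otherwise $x-y\leq w/10$, and we take $j=2m$ and $n=\lceil W+3.1\rceil$. Then
lemma~\ref{block}(2) applies, and the left side of~\eqref{budget} is at least
\[
2mx+y+w+(n-3)c_{j+n}\geq(2m+1)x+(n-2.1)c_{j+n}.
\]
In both cases~\eqref{budget} holds, because $W<2m+1$.
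\end{proof}

Case (a) includes all $\frac12\leq p\leq t$ if $t=\frac m{2m-1}$. Together with the
result of~\cite{FMP} for $p\leq\frac12$, case (c) settles every threshold in
$[\frac12,\frac{31}{61}]$.

\section{Unfavorable odds}

We now let $p\leq\frac14$ and consider arbitrary families of sets. We use induction
on the size of the ground set, driven by a two-point inequality. This is the scheme
of Bobkov's proof of the isoperimetric inequality on the cube~\cite{B}.

Put $s=p/q$ and define
\[
G(x)=q^{1/x-1}\quad(s\leq x\leq1),\qquad G(x)=\frac xs\,G(s)\quad(0\leq x\leq s),
\]
and $G(x)=0$ for $x<0$. The curve $q^{1/x-1}$ is concave for $x\geq p$, and it meets
the linear part of $G$ at $x=p$ and at $x=s$. Therefore $G$ is an increasing concave
bijection of $[0,1]$, and $G(x)\leq q^{1/x-1}$ for $x\geq p$.

\begin{lemma}\label{twopoint}
Let $\delta\geq0$ and $u=\delta/(1+\delta)$. Put $\eta=(p-u)/(\frac43p-u)$ if $u<p$
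and $\eta=0$ otherwise, and let $\ell(x)=(1-\eta)ux+\frac43\eta p\delta$. Then
\[
qG(x)+pG(x-\delta)\geq G(x-\ell(x))\qquad\text{for }0\leq x\leq1.
\]
\end{lemma}
\begin{proof}
We may assume that $\delta>0$. If $x\leq s$, then the left side is
$G(x-p\min(x,\delta))$. We have $\ell(x)\geq p\min(x,\delta)$. This is clear if
$u\geq p$, and otherwise it follows from $\ell(0)\geq0$ and $\ell(\delta)=p\delta$.

Let $x>s$ and $\kappa=1-G(x-\delta)/G(x)$. By concavity $\kappa x=\omega\delta$ for
some $\omega\in[0,1]$. Since $x/(1+\kappa x)\geq p$, the left side is
\[
(1-p\kappa)G(x)\geq q^{\kappa+1/x-1}\geq G\Big(\frac x{1+\kappa x}\Big).
\]
Furthermore,
\[
x-\frac x{1+\kappa x}=ux\Big(1-\frac{1-\omega}{1+\omega\delta}\Big)
\leq ux\Big(1-\frac{1-\omega}{1+\delta}\Big),
\]
and it suffices to show that this is at most $\ell(x)$. That is clear if $u\geq p$.
Otherwise write $x=sX$ and $\delta=sd$, with $X>1>d$, and put
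$r=q+pd\in[\frac34,1]$. Then $1+\delta=r/q$ and $\eta=3q(1-d)/(4r-3d)$, and the
required inequality becomes $X(1-\omega)\geq r(1-d)(3X-4r)/(4r-3d)$. As $r\leq1$ and
$\omega\leq1$, it is enough to prove that
\begin{equation}\label{star}
X\omega\leq X-\frac{(1-d)(3X-4r)}{4r-3d}.
\end{equation}
The right side is non-decreasing in $X$, because $4r\geq3$.

For $X\geq1$ we have $G(sX)=e^{-\lambda/X}/q$, where
$\lambda=\frac qp\log\frac1q\leq1-\frac p2$. We estimate $X\omega=\kappa X^2/d$ by
means of $e^{-z}\geq\frac{2-z}{2+z}$. For $X\geq1+d$ this gives
\[
X\omega\leq\Big(\frac{1-d/X}{\lambda}+\frac d{2X^2}\Big)^{-1},
\]
which decreases in $X$. For $X=1+v$ with $0<v\leq d$ it gives
$1-\kappa\geq(X-d)\frac{2X-\lambda v}{2X+\lambda v}$. The two estimates coincide at
$X=1+d$, so we only need to show that the second one implies~\eqref{star}. It yields
\[
X(1-\omega)\geq\frac{X(X-d)\,v\,\big(2X-\lambda(X+1)\big)}{d\,(2X+\lambda v)}
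\geq\frac{2(X-d)\,v\,(v+p)}{5d}.
\]
With $a=1-d$ it remains to show that
\[
\tfrac25(a+v)\,v\,(v+p)(1+3a-4pa)\geq a(1-a)(3v-1+4pa).
\]
The difference of the two sides is concave in $p$, so we check $p=0$ and
$p=\frac14$.

For $p=0$ we may assume that $3v>1$. We have $v^2\geq\frac49(3v-1)$ and
$v^3\geq\frac14(3v-1)$. So it suffices that
$\frac25(\frac49a+\frac14)(1+3a)-a(1-a)$ is positive, and this quadratic has a
negative discriminant. For $p=\frac14$ the right side is
$ad(3v-d)\leq\frac94av^2$. Applying the AM--GM inequality to $a+v$, $v+\frac14$ and
$1+2a$ shows that the left side is at least
$\frac85\sqrt2\,av^2>\frac94av^2$.
\end{proof}

For a family $\mathcal F$ of subsets of $\{1,\ldots,n\}$ let
$p(\mathcal F)=\sum_{A\in\mathcal F}p^{|A|}q^{n-|A|}$.

\begin{theorem}\label{matching}
Let $k\geq2$ and $p\leq\frac3{4k+4}$. Suppose that
$\mathcal F_0,\ldots,\mathcal F_k$ are families of subsets of $\{1,\ldots,n\}$ such
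that no sets $A_0\in\mathcal F_0,\ldots,A_k\in\mathcal F_k$ are pairwise disjoint.
Then $p(\mathcal F_j)\leq1-q^k$ for some $j$.
\end{theorem}
\begin{proof}
Define $x_j\in[0,1]$ by $G(x_j)=1-p(\mathcal F_j)$. We prove by induction on $n$ that
$\sum x_j\geq1$. This suffices, since $s\leq\frac1{k+1}$ and so
$G(\frac1{k+1})=q^k$. If $n=0$, then some family is empty and its $x_j$ is $1$.

For $n\geq1$ let $\mathcal F_j^0$ and $\mathcal F_j^1$ consist of those
$A\subset\{1,\ldots,n-1\}$ for which $A\in\mathcal F_j$ and
$A\cup\{n\}\in\mathcal F_j$, respectively. Let $x_j^0$ and $x_j^1$ be the
corresponding numbers. The families $\mathcal F_j^0$ satisfy the hypothesis, so
$\sum x_j^0=1+\delta$ with $\delta\geq0$. They still satisfy it if a single
$\mathcal F_j^0$ is replaced by $\mathcal F_j^1$, so $x_j^1\geq x_j^0-\delta$. Since
$G(x_j)=qG(x_j^0)+pG(x_j^1)$, lemma~\ref{twopoint} gives
$x_j\geq x_j^0-\ell(x_j^0)$. Finally,
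\[
\sum_j\ell(x_j^0)=(1-\eta)\delta+\tfrac43(k+1)p\,\eta\delta\leq\delta .\qedhere
\]
\end{proof}

\begin{corollary}\label{unfav}
If $k=\lfloor\frac1t\rfloor\geq2$ and $p\leq\frac3{4k+4}$, then bold play is optimal.
\end{corollary}
\begin{proof}
Let every $\mathcal F_j$ be the family of all $A$ with $\sum_{i\in A}c_i\geq t$.
\end{proof}

\section{Low threshold}

We now show that bold play is optimal for all $p\leq t\leq\frac1{500}$. By
proposition~\ref{stable} we may take $p=t$. Then $kp>q$ and $(k+1)p>1$. Throughout
this section we suppose that $\gamma$ is a counterexample with $n$ non-zero stakes:
\begin{equation}\label{counter}
\P(S_\gamma<p)<q^k .
\end{equation}
All bets fail with probability $q^n$, so $n\geq k+1$. We separate the $k+1$ largest
stakes from the others and write
\[
a=p\sum_{j\leq k+1}c_j,\qquad y=c_{k+1}<a,\qquad D=\sum_{i>k+1}c_i(\beta_i-p).
\]
The first step shows that the other stakes have little variance.

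\begin{lemma}\label{variance}
$\Var(D)\leq17p\,a(a+y)$.
\end{lemma}
\begin{proof}
We may assume that $n\geq k+2$. We choose an index $b<n$ and a level $y_0>0$ that
separates the first $b$ stakes from the others, $c_b\geq y_0\geq c_{b+1}$ with
$c_0=\infty$. We do this in such a way that $N=\sum_{i>b}(c_i/y_0)^2$ satisfies
\begin{equation}\label{level}
\tfrac1p+p\leq b+qN\leq\tfrac1p+2p .
\end{equation}
To find them, lower $y_0$ from infinity, and raise $b$ in unit steps whenever $y_0$
reaches $c_{b+1}$. Then $b+qN$ increases from $0$ to $n$, with jumps of size $p$.
Put $v_i=\min(c_i/y_0,1)$ and $\Delta=\sum v_i^2(1-v_i)$. We claim that $\Delta<14$.

Suppose not. Let $Z=\sum_{i>b}v_i(\beta_i-p)$. If the first $b$ bets fail and
$Z<pb$, then $S_\gamma<p$. We estimate $\P(Z<pb)$ by lemma~\ref{tilt}. Put
$h=14pq\leq0.028$ and $z=pq(N+1)$. Since $N\geq\Delta$, and by~\eqref{level},
\[
h\leq z\leq1+p+p^2-pb\leq1.003,\qquad pb-p+z\geq1 .
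\]

For $s\geq0$ we have $\psi''(s)\leq pq\,e^s$. Comparing power series, for
$0\leq v\leq1$,
\[
\psi(vs)\leq pq\big[v^2(e^s-1-s)-v^2(1-v)H(s)\big],\qquad
H(s)=e^s-1-s-\tfrac12s^2 .
\]
Moreover $H(s)\geq(1-\frac2e)e^s-\frac12$, because $e^{(s-1)/2}\geq\frac{s+1}2$.
Substituting $x=e^s$ we obtain
\[
I^+(pb)\geq\int_1^\infty e^{-z(x-1)}\big(1+h(0.264x-0.5)\big)\,dx
=\frac{1+h(0.264/z-0.236)}z .
\]
For $s\leq0$ we have $\psi''(s)\geq pq\,e^s$. Using $e^{-vr}\geq e^{-r}(1+(1-v)r)$,
\[
\psi(vs)\geq pq\big[v^2(e^s-1-s)+v^2(1-v)K(-s)\big],\qquad
K(u)=\int_0^u(u-r)re^{-r}dr .
\]
The function $K$ is increasing, $0\leq K(u)\leq u$, and
$\int_0^\infty K(u)e^{-u}du=\frac14$. In the next integral the first factor decreases
and the second increases, so Chebyshev's integral inequality gives
\[
I^-(pb)\leq\int_0^1e^{z(1-x)}e^{-hK(-\log x)}dx
\leq\frac{e^z-1}z\Big(1-\frac h4+h^2\Big)\leq\frac{e^z-1}z(1-0.222h).
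\]
Combining the two estimates,
\[
\frac1{\P(Z<pb)}\leq1+\frac{I^-(pb)}{I^+(pb)}
\leq e^z\Big(1-0.249h\,\frac{1-e^{-z}}{z+0.264h}\Big)\leq e^{z-0.15h}.
\]
In the last step we used that $1-e^{-z}\geq0.62(z+0.264h)$ on $[h,1.003]$, which by
concavity only needs to be checked at the endpoints. Let $L=\log\frac1q$. Then
$b(L-p)\leq0.502p$ and $0.15h\geq2.09p$, so that
\[
-\log\P(S_\gamma<p)\leq bL+z-0.15h\leq1-0.58p\leq\frac{qL}p<kL .
\]
This contradicts~\eqref{counter} and proves the claim.

Now let $v=v_{k+1}$ and $R=\sum_{i>k+1}v_i^2$. By~\eqref{level}, the sum
$\sum v_i^2=b+N$ lies between $\frac1p$ and $k+2.01$. Hence
$\sum_{j\leq k+1}(1-v_j^2)\geq R-1.01$. Splitting $\Delta$ at $k+1$ gives
\[
14>\Delta\geq(R-1.01)\frac{v^2}{1+v}+R(1-v)=\frac{R-1.01v^2}{1+v},
\]
so $R<14.6(1+v)$. It follows that $a\geq py_0(\frac1p-R)\geq0.94y_0$. Put
$y_1=\max(y_0,y)\leq a/0.94$. Then $v=y/y_1$, and $c_i\leq v_iy_1$ for $i>k+1$.
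Therefore $\Var(D)\leq pRy_1^2\leq14.6p\,y_1(y_1+y)\leq17p\,a(a+y)$.
\end{proof}

Next we compare $\gamma$ with bold play on the first $k$ bets. Put $\varepsilon=a-y$
and
\[
\Lambda=q\,\P(D\geq a)+p\,\P(D\geq\varepsilon),\qquad
\Gamma=p\sum_{j\leq k}\P(D<a-c_j).
\]
The outcomes in which at most one of the first $k+1$ bets succeeds show that
$\P(S_\gamma<p)\geq q^k(1-\Lambda+\Gamma)$. So~\eqref{counter} implies that
\begin{equation}\label{gainloss}
\Gamma<\Lambda .
\end{equation}
In particular $\Lambda>0$ and $\mu=\E[D_+]>0$.

The second step shows that $\Lambda$ cannot be very small. It sets a spectral bound
for disjoint pairs against a tail bound on the complement of a set. Wen and
Lv~\cite{WL} use the same combination in the Johnson scheme.

\begin{lemma}\label{notsmall}
$\Lambda>0.32p$.
\end{lemma}
\begin{proof}
Let $Z=\sum_{i>k}c_i(\beta_i-p)$, $a'=a-py$ and $s=p/q$. Then
$\Lambda=\P(Z\geq a')$. Put $\eta=\P(Z\leq-sa')$. We have
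$c_k\leq a'/(kp)<a'/q$ and $D\leq Z+py$. So $Z\leq-sa'$ implies $D<a-c_k$, and
therefore $p\eta\leq\Gamma<\Lambda$.

Let $\beta_i'=(1-\beta_i)\zeta_i$, where the $\zeta_i$ are independent
Bernoulli$(s)$ variables. The $\beta'_i$ are iid Bernoulli$(p)$, and $\beta_i$ and
$\beta_i'$ have correlation $-s$. Expanding in the orthogonal basis of products
$\prod_{i\in A}(\beta_i-p)$, we see that a function of $\beta$ and a function of
$\beta'$ have correlation at most $s$. Define $Z'$ from $\beta'$ as $Z$ is defined
from $\beta$. Given $\beta$, it is a constant plus a weighted sum of the $\zeta_i$,
and its mean is $-sZ$. By lemma~\ref{deficit} it is at most this mean with
probability at least $(1-s)^{1/s}$. Hence
\[
(1-s)^{1/s}\Lambda\leq\P(Z\geq a',\,Z'\leq-sa')
\leq\Lambda\eta+s\sqrt{\Lambda\eta}\leq\Lambda\Big(\eta+\frac{\sqrt p}q\Big).
\]
It follows that $\eta\geq0.367-0.045>0.32$, and $\Lambda>p\eta$.
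\end{proof}

The third step is an upper bound on $\Lambda$ in terms of $r=\mu/\varepsilon$.

\begin{lemma}\label{loss}
$\Lambda\leq p\min(69r,35)$.
\end{lemma}
\begin{proof}
By Markov's inequality $\P(D\geq\varepsilon)\leq\min(r,1)$. By Chebyshev's inequality
and lemma~\ref{variance}, $\P(D\geq a)\leq34p$. It remains to show that
$\P(D\geq a)\leq68pr$.

Let $w=\max(y,a/2)$ and $f(x)=(x-w)_+$. For $i>k+1$ put $D_i=D-c_i(\beta_i-p)$. Since
$c_i\leq w$,
\[
f(D_i+qc_i)-f(D_i-pc_i)\leq\min\big(c_i,(D_i+c_i-w)_+\big)\leq\frac{c_i}w(D_i)_+ .
\]
Also $\E(D_i)_+\leq\mu$ by Jensen's inequality. Therefore
\begin{align*}
a(a-w)\P(D\geq a)&\leq\E[Df(D)]\\
&=\sum_{i>k+1}pq\,c_i\,\E\big[f(D_i+qc_i)-f(D_i-pc_i)\big]\leq\frac{\mu\Var(D)}w .
\end{align*}
Now apply lemma~\ref{variance} and $(a+y)\varepsilon\leq4w(a-w)$.
\end{proof}

\begin{theorem}\label{low}
If $p\leq t\leq\frac1{500}$, then bold play is optimal.
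\end{theorem}
\begin{proof}
Suppose that~\eqref{counter} holds. The numbers $a-c_j$ for $j\leq k$ are at most
$\varepsilon$. Their sum is at least $-\varepsilon$, because $(k+1)p>1$. By
corollary~\ref{minorant} we have $\P(D<x)\geq q^{1/p}(\mu+x)/(\mu+\varepsilon)$ for
all $x\leq\varepsilon$. Consequently
\[
\Gamma\geq p\,q^{1/p}\,\frac{k\mu-\varepsilon}{\mu+\varepsilon}
\geq q^{1/p}\,\frac{qr-p}{1+r}.
\]
Here $q^{1/p}>0.367$. Lemmas~\ref{notsmall} and~\ref{loss} give
$r>0.32/69>2.3p$, so $qr-p\geq0.56r$. If $r\leq0.4$, then
$\Gamma\geq0.14r\geq69pr\geq\Lambda$. If $r\geq0.4$, then
$\Gamma\geq0.1>35p\geq\Lambda$. Both contradict~\eqref{gainloss}.
\end{proof}

Theorem~\ref{main} is the combination of theorems~\ref{majority} and~\ref{low} and
corollaries~\ref{cont} and~\ref{unfav}.

\section{Conclusion}

For $t\leq\frac23$, what remains of conjecture~\ref{conj} lies in finitely many
strips along the diagonal. One kind has $\frac1{500}<t<\frac12$ and
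$p>\frac3{4k+4}$. The other consists of the points with $2\leq m\leq30$ that satisfy
neither (a) nor (b) in theorem~\ref{majority}. We have not addressed
$\frac23<t<\frac34$. By proposition~\ref{finite}, the conjecture is a finite problem
at each point with $p<t$.

The constant $\frac1{500}$ has not been optimized, but theorem~\ref{low} does need
some restriction. At $p=t=\frac27$ seven equal stakes succeed with probability
$0.6395\ldots$, against $0.6355\ldots$ for bold play. A natural next step is to prove
theorem~\ref{matching} for all $p\leq\frac1{k+1}$, which would be best possible.

\end{document}
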